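\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Op}{\mathsf{H}_{\alpha,\cC}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\title[Counting the bound states of a $\delta$-interaction on a cone]
{A short proof of the eigenvalue asymptotics for a $\delta$-interaction on a circular cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lotoreichik and Ourmi\`eres-Bonafos determined the logarithmic rate at which the
eigenvalues of a three-dimensional Schr\"odinger operator with an attractive
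$\delta$-interaction on a circular cone accumulate at the essential spectrum.
We give a short and self-contained proof of their theorem. One fixed cut-off and
one explicit projection enclose the counting function between those of two
operators on the line. The argument also shows that the remainder in the
asymptotic formula is bounded.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

An attractive $\delta$-interaction on a surface models a quantum particle that
is held near the surface but can tunnel away from it; see~\cite{EK15} for
background. A plane creates no discrete spectrum. A circular cone, although it is
asymptotically flat, creates infinitely many eigenvalues, as was shown by Behrndt,
Exner and Lotoreichik~\cite{BEL14}.

The rate at which these eigenvalues accumulate is the main result of Lotoreichik
and Ourmi\`eres-Bonafos~\cite[Thm.~1.4]{LO16}, who built on the analysis of conical
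layers in~\cite{DOR15}. Their formula was extended to cones with smooth cross
sections by Ourmi\`eres-Bonafos and Pankrashkin~\cite{OP18}, and to regular
potentials concentrated near such cones by Egger, Kerner and
Pankrashkin~\cite{EKP20}.

The proofs in~\cite{LO16,OP18,EKP20} have a common scheme. The variable normal to
the cone is confined to bounded intervals, and the eigenvalues of the truncated
transverse operators are estimated with exponential accuracy. The truncation is
then tuned to the spectral parameter, and a theorem of Kirsch and
Simon~\cite{KS88} is applied. For the upper bound in~\cite{LO16}, the number of
subdomains in the bracketing also grows as the threshold is approached. We show
that for a circular cone none of this is needed, because the normal variable can
be allowed to run over the whole line.

\subsection{The Hamiltonian}

Let $(r,\varphi,z)$ be cylindrical coordinates in $\R^3$. For
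$\theta\in(0,\pi/2)$ and $\alpha>0$ consider the cone
$\cC:=\{z=r\cot\theta\}$ and the quadratic form
\[
  Q_{\alpha,\cC}[u]:=\|\nabla u\|^2_{L^2(\R^3)}-\alpha\|u\|^2_{L^2(\cC)},
  \qquad u\in H^1(\R^3).
\]
It is closed and bounded from below~\cite[Sec.~2]{BEKS94}. We write $\Op$ for the
self-adjoint operator in $L^2(\R^3)$ that it generates.

\subsection{Notations and main result}

A norm without subscript is the $L^2$-norm over the whole space on which the
function is defined. For a quadratic form $\frt$ and $\lambda\in\R$, let
$\N_\lambda(\frt)$ be the supremum of the dimensions of the subspaces of its domain
on which $\frt[u]<\lambda\|u\|^2$ for all $u\ne0$. Restricting $\frt$ to a subspace
of codimension $M$ lowers this number by at most $M$. If $\frt$ is the form of a
semibounded self-adjoint operator $\mathsf T$, then by the min-max principle
$\N_\lambda(\mathsf T):=\N_\lambda(\frt)$ is the rank of the spectral projection of
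$\mathsf T$ for $(-\infty,\lambda)$. For $\lambda$ below the essential spectrum, it
is the number of eigenvalues less than $\lambda$, counted with multiplicity.

\begin{thm}\label{thm:main}
Let $\theta\in(0,\pi/2)$ and $\alpha>0$. Then
$\inf\sigma_{\rm ess}(\Op)=-\alpha^2/4$ and
\begin{equation}\label{eq:main}
  \N_{-\alpha^2/4-E}(\Op)=\frac{\cot\theta}{4\pi}\,|\ln E|+O(1),
  \qquad E\to0+.
\end{equation}
\end{thm}

This contains~\cite[Thm.~1.4]{LO16}, where the remainder is $o(|\ln E|)$, as it is
in~\cite{OP18}. To our knowledge the bounded remainder has not been recorded before.

The idea of the proof is as follows. After a cut-off near the axis, the problem
becomes a $\delta$-interaction on a \emph{complete} straight line in the meridian
plane, perturbed by a potential that depends only on $r$. The unperturbed problem
has an explicit transverse ground state, and the perturbation is everywhere smaller
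than the gap above that state. Projecting onto the ground state therefore leaves a
one-dimensional operator whose potential is a transverse average.

Several ingredients come from earlier work. The rotated coordinates, the
substitution $v=\sqrt r\,u$, the use of the IMS formula~\cite[Sec.~3.1]{CFKS87} in
the variable $r$, and the removal of the non-axisymmetric modes by comparison with
a straight line all appear in~\cite{LO16}. Projection onto a transverse ground state
is the classical Born--Oppenheimer (or Feshbach) reduction; Bruneau, Pankrashkin and
Popoff~\cite{BPP18} applied it to Robin Laplacians on cones, with a truncated ground
state that depends on the distance to the vertex. The one-dimensional count is due to
Kirsch and Simon~\cite{KS88} and, with bounded remainder, to Hassell and
Marshall~\cite{HM08}, whose phase argument we reproduce. Our contribution is the
reduction in Propositions~\ref{prop:lower} and~\ref{prop:upper}.

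Besides the min-max principle, the proof quotes three textbook facts: Hardy's
inequality on a half-line, Sturm's oscillation theorem on a bounded interval, and
the compactness of the trace on a bounded Lipschitz domain.

\subsection{Organisation of the paper}

Section~\ref{sec:flat} transfers the problem to the meridian plane and fixes the
cut-off. Theorem~\ref{thm:main} is proved in Section~\ref{sec:asympt}.

\section{Reduction to the meridian plane}\label{sec:flat}

The cone is invariant under dilations, so $\Op$ is unitarily equivalent to
$(\alpha^2/4)\,\mathsf H_{2,\cC}$. Hence
\begin{equation}\label{eq:scaling}
  \N_{-\alpha^2/4-E}(\Op)=\N_{-4E/\alpha^2}(Q),
  \quad\text{where}\quad
  Q[u]:=\|\nabla u\|^2+\|u\|^2-2\|u\|^2_{L^2(\cC)}
\end{equation}
on $H^1(\R^3)$. From now on we work with $Q$.

\subsection{Flat metric}

Rotate the $(r,z)$-plane by setting
\[
  r=s\sin\theta+t\cos\theta,\qquad z=s\cos\theta-t\sin\theta .
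\]
The cone becomes $\{t=0,\ s\ge0\}$, with surface measure $r\dd s\dd\varphi$. We let
$(s,t)$ range over all of $\R^2$, on which $r$ is a linear function that also takes
negative values. The $\delta$-interaction on the line $\{t=0\}$ has the form
\[
  P[v]:=\|\nabla v\|^2+\|v\|^2-2\int_\R|v(s,0)|^2\dd s,\qquad v\in H^1(\R^2).
\]

\begin{lem}\label{lem:flat}
Let $u\in H^1(\R^3)$ vanish for $r<1$. Write
$u=(2\pi r)^{-1/2}\sum_{m\in\Z}v_m(s,t)e^{\ii m\varphi}$ and extend each $v_m$ by
zero to $\R^2$. Then $v_m\in H^1(\R^2)$, $\|u\|^2=\sum_m\|v_m\|^2$, and
\begin{equation}\label{eq:flat}
  Q[u]=\sum_{m\in\Z}\Big(P[v_m]+\big(m^2-\tfrac14\big)\|r^{-1}v_m\|^2\Big).
\end{equation}
Conversely, if $v\in H^1(\R^2)$ vanishes for $r<1$, then
$(2\pi r)^{-1/2}v\in H^1(\R^3)$.
\end{lem}

\begin{proof}
Parseval's identity in $\varphi$ gives the formula for $\|u\|^2$, as well as
$\|u\|^2_{L^2(\cC)}=\sum_m\int_\R|v_m(s,0)|^2\dd s$ and
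\[
  \|\nabla u\|^2=\sum_{m\in\Z}\Big(\big\|\partial_rv_m-\tfrac1{2r}v_m\big\|^2
  +\|\partial_zv_m\|^2+m^2\|r^{-1}v_m\|^2\Big).
\]
Since $r\ge1$ on the supports, both statements about membership in $H^1$ follow.
An integration by parts in $r$, which has no boundary terms, turns the first term in
the bracket into $\|\partial_rv_m\|^2-\frac14\|r^{-1}v_m\|^2$.
\end{proof}

\subsection{The transverse ground state}

Put $\psi(t):=e^{-|t|}$, so that $\psi(0)=\|\psi\|=1$. For a function $f$ on $\R$,
we write $f\psi$ for the function $f(s)\psi(t)$ on $\R^2$.

\begin{lem}\label{lem:gap}
Let $v\in H^1(\R^2)$ and $f(s):=\int_\R v(s,t)\psi(t)\dd t$. Then $f\in H^1(\R)$,
$\|f\|\le\|v\|$, and
\begin{equation}\label{eq:gap}
  P[v]\ge\|f'\|^2+\|v-f\psi\|^2\ge0 .
\end{equation}
Moreover, $P[f\psi]=\|f'\|^2$ for every $f\in H^1(\R)$.
\end{lem}

\begin{proof}
For $g\in H^1(\R)$ let $\frt[g]:=\|g'\|^2+\|g\|^2-2|g(0)|^2$. Integrating by parts
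on each half-line gives $\int_\R(g'\psi'+g\psi)\dd t=2g(0)$. Thus $\frt[\psi]=0$,
which proves the last claim, and $\frt[g]$ does not change when a multiple of $\psi$
is added to $g$. Consequently,
\[
  \frt[g]=\frt[g-g(0)\psi]\ge\|g-g(0)\psi\|^2\ge\|g-(g,\psi)\psi\|^2 .
\]
Apply this to $g=v(s,\cdot)$ and integrate in $s$. It remains to note that
$\|f\|\le\|v\|$ and $\|f'\|\le\|\partial_sv\|$ by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{A partition of unity}

Define Lipschitz functions of $r\in\R$ by
\[
  \eta(r):=\begin{cases}
    0,& r\le1,\\
    \frac12\ln r,& 1\le r\le e^\pi,\\
    \pi/2,& r\ge e^\pi,
  \end{cases}
  \qquad \chi_0:=\cos\eta,\qquad \chi_1:=\sin\eta .
\]
Then $\chi_0=0$ for $r\ge e^\pi$ and $\chi_1=0$ for $r\le1$. The logarithm is chosen
so that $|\eta'|\le1/(2r)$ for $r>1$. Both in $\R^3$ and in $\R^2$ we have
$|\nabla(\chi_0u)|^2+|\nabla(\chi_1u)|^2=|\nabla u|^2+|\eta'u|^2$. This gives the
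IMS formulas
\begin{align}
  Q[\chi_0u]+Q[\chi_1u]&=Q[u]+\|\eta'u\|^2,&&u\in H^1(\R^3),\label{eq:imsQ}\\
  P[\chi_0v]+P[\chi_1v]&=P[v]+\|\eta'v\|^2,&&v\in H^1(\R^2).\label{eq:imsP}
\end{align}

\section{Spectral asymptotics of $\Op$}\label{sec:asympt}

\subsection{Proof of Theorem~\ref{thm:main}}

Introduce three functions of $r\in\R$, which vanish for $r\le1$ and are given for
$r>1$ by
\[
  V:=\frac1{4r^2}+(\eta')^2,\qquad
  U_+:=\frac{V}{1-V},\qquad
  U_-:=\frac{\chi_1^2}{4r^2}-(\eta')^2 .
\]
For $r>1$ we have
\begin{equation}\label{eq:V}
  0\le V\le\frac1{2r^2}\le\frac12 .
\end{equation}
Hence $U_\pm$ are bounded, and $U_\pm(r)=1/(4r^2)+O(r^{-4})$ as $r\to+\infty$.
Their transverse averages define two forms on $H^1(\R)$:
\[
  \frh_\pm[f]:=\int_\R\big(|f'|^2-W_\pm|f|^2\big)\dd s,\qquad
  W_\pm(s):=\int_\R U_\pm(s\sin\theta+t\cos\theta)\,e^{-2|t|}\dd t .
\]
The next three statements are proved in
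Subsections~\ref{ssec:1d}, \ref{ssec:lower} and~\ref{ssec:upper}.

\begin{prop}\label{prop:1d}
As $E\to0+$, we have
$\N_{-E}(\frh_\pm)=\frac{\cot\theta}{4\pi}|\ln E|+O(1)$.
\end{prop}

\begin{prop}\label{prop:lower}
For all $E>0$, we have $\N_{-E}(Q)\ge\N_{-E}(\frh_-)$.
\end{prop}

\begin{prop}\label{prop:upper}
There is a constant $M=M(\theta)$ such that $\N_{-E}(Q)\le\N_{-E}(\frh_+)+M$ for
all $E>0$.
\end{prop}

Together with~\eqref{eq:scaling}, they give~\eqref{eq:main}. The left-hand side
of~\eqref{eq:main} is thus finite for all small $E>0$, so the spectrum below
$-\alpha^2/4$ is discrete. It tends to infinity as $E\to0+$, so the eigenvalues
accumulate at $-\alpha^2/4$. Theorem~\ref{thm:main} follows.

\subsection{The one-dimensional operators}\label{ssec:1d}

\begin{proof}[Proof of Proposition~\ref{prop:1d}]
We drop the index $\pm$ and set $k:=\frac12\cot\theta$, so that
$k^2+\frac14=(2\sin\theta)^{-2}$.

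\emph{Step 1: the potential.}
Up to scaling, $W$ is the convolution of a bounded function with an integrable one,
so it is bounded and continuous. In the integral defining $W(s)$, the range
$|t|>\frac12|s|\tan\theta$ contributes $O(e^{-|s|\tan\theta})$. In the remaining
range, $r=s\sin\theta+t\cos\theta$ satisfies
$|r-s\sin\theta|\le\frac12|s|\sin\theta$. There $U(r)=0$ if $s<0$, while
\[
  U(r)=(2s\sin\theta)^{-2}+O\big((1+|t|)s^{-3}\big),\qquad s\to+\infty,
\]
uniformly in $t$. Therefore $W$ decays exponentially at $-\infty$, and
$W(s)=(k^2+\frac14)s^{-2}+O(s^{-3})$ at $+\infty$. Fix $A>1$ such that
\[
  W(s)\le\frac1{4s^2}\quad(s\le-A),\qquad
  W(s)\le\frac{A^2}{s^2}\ \text{ and }\
  \Big|s^2W(s)-k^2-\frac14\Big|\le\frac As\quad(s\ge1).
\]

\emph{Step 2: the count.}
Let $0<E<1$ and $b:=A/\sqrt E$. The conditions $f(-A)=f(1)=f(b)=0$ change
$\N_{-E}(\frh)$ by at most $3$ and split $\frh$ into four Dirichlet problems. The
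interval $(-\infty,-A)$ contributes nothing, by Hardy's inequality
$\int|f'|^2\ge\int|f|^2/(4s^2)$. Neither does $(b,\infty)$, where $W\le E$. The
contribution of $(-A,1)$ is bounded independently of $E$.

By Sturm's oscillation theorem~\cite[Sec.~5.5]{T12}, the number of Dirichlet
eigenvalues below $-E$ on $(1,b)$ equals the number of zeros in $(1,b)$ of the
solution of $y''=(E-W)y$ with $y(1)=0$, $y'(1)=1$. Write
\[
  y=\rho\sin\omega,\qquad sy'-\tfrac12y=k\rho\cos\omega,
\]
with $\rho>0$, $\omega$ continuous and $\omega(1)=0$. Differentiation gives
\[
  s\,\omega'=k+k^{-1}\big(s^2W-k^2-\tfrac14-Es^2\big)\sin^2\omega .
\]
In particular $\omega'>0$ whenever $\omega\in\pi\Z$, so the number of zeros differs
from $\omega(b)/\pi$ by at most $1$. Finally,
\[
  |\omega(b)-k\ln b|\le\frac1k\int_1^b\Big(\frac A{s^2}+Es\Big)\dd s
  \le\frac{A+A^2}{k},
\]
and $\frac k\pi\ln b=\frac{\cot\theta}{4\pi}|\ln E|+O(1)$.
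\end{proof}

\subsection{The lower bound}\label{ssec:lower}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
For $f\in H^1(\R)$ put $v:=f\psi$ and $u:=(2\pi r)^{-1/2}\chi_1v$. By
Lemma~\ref{lem:flat}, $u\in H^1(\R^3)$ and $\|u\|=\|\chi_1v\|\le\|f\|$.
Lemma~\ref{lem:gap} gives $P[v]=\|f'\|^2$ and $P[\chi_0v]\ge0$.
Hence~\eqref{eq:flat} and~\eqref{eq:imsP} yield
\[
  Q[u]=P[\chi_1v]-\tfrac14\|r^{-1}\chi_1v\|^2
  \le\|f'\|^2+\|\eta'v\|^2-\tfrac14\|r^{-1}\chi_1v\|^2=\frh_-[f].
\]
If $\frh_-[f]<-E\|f\|^2$, it follows that $Q[u]<-E\|u\|^2$, and in particular
$u\ne0$. So the linear map $f\mapsto u$ sends each subspace counted by
$\N_{-E}(\frh_-)$ injectively onto one counted by $\N_{-E}(Q)$.
\end{proof}

\subsection{The upper bound}\label{ssec:upper}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
For $u\in H^1(\R^3)$ put $u_j:=\chi_ju$, $j=0,1$. By~\eqref{eq:imsQ},
\begin{equation}\label{eq:split}
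  Q[u]=\big(Q[u_0]-\|\eta'u_0\|^2\big)+\big(Q[u_1]-\|\eta'u_1\|^2\big).
\end{equation}

\emph{Step 1: near the axis.}
The function $u_0$ vanishes on $\cC$ outside the bounded piece
$\cC_0:=\cC\cap\{r<e^\pi\}$, and $(\eta')^2\le\frac14$. Thus
\[
  Q[u_0]-\|\eta'u_0\|^2\ge\tfrac34\|u_0\|_{H^1(\R^3)}^2-2\|u_0\|^2_{L^2(\cC_0)} .
\]
For a bounded Lipschitz domain $\Omega$, the trace
$H^1(\Omega)\to L^2(\partial\Omega)$ is compact~\cite[Ch.~2, \S6]{N12}. Taking for
$\Omega$ a truncated solid cone, we see that the trace $H^1(\R^3)\to L^2(\cC_0)$ is
compact. Its norm is therefore at most $\frac12$ on some subspace
$Y\subset H^1(\R^3)$ of finite codimension $M$, which depends only on $\theta$. The
first bracket in~\eqref{eq:split} is non-negative whenever $u_0\in Y$.

\emph{Step 2: away from the axis.}
Let $v_m$ be the coefficients of $u_1$ from Lemma~\ref{lem:flat}. Then
\[
  Q[u_1]-\|\eta'u_1\|^2
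  =\sum_{m\in\Z}\Big(P[v_m]+\int_{r>1}\Big(\frac{m^2}{r^2}-V\Big)|v_m|^2\dd s\dd t\Big).
\]
The terms with $m\ne0$ are non-negative by~\eqref{eq:gap} and~\eqref{eq:V}. For
$m=0$, put $f(s):=\int_\R v_0(s,t)\psi(t)\dd t$ and $w:=v_0-f\psi$. Since
$0\le V<1$, we have the pointwise identity
\[
  \frac V{1-V}|f\psi|^2+|w|^2-V|f\psi+w|^2=\frac{|Vf\psi-(1-V)w|^2}{1-V}\ge0 .
\]
Integrating it over $\R^2$ gives $\int V|v_0|^2\le\int W_+|f|^2+\|w\|^2$. On the other
hand, $P[v_0]\ge\|f'\|^2+\|w\|^2$ by~\eqref{eq:gap}. The terms $\|w\|^2$ cancel, and
we obtain
\[
  Q[u_1]-\|\eta'u_1\|^2\ge\frh_+[f],\qquad \|f\|\le\|v_0\|\le\|u\| .
\]

\emph{Step 3: conclusion.}
Let $L\subset H^1(\R^3)$ be a finite-dimensional subspace on which $Q[u]<-E\|u\|^2$
for $u\ne0$. The subspace $L':=\{u\in L:\chi_0u\in Y\}$ has dimension at least
$\dim L-M$. For $0\ne u\in L'$, the first two steps give
\[
  \frh_+[f]\le Q[u]<-E\|u\|^2\le-E\|f\|^2,
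\]
and in particular $f\ne0$. So the linear map $u\mapsto f$ is injective on $L'$, and
$\dim L-M\le\dim L'\le\N_{-E}(\frh_+)$.
\end{proof}

\end{document}
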